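\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{\mathscr{C}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Skein}{\mathcal{S}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\chr}{\mathsf{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cobnc}{\widetilde{\mathbf{Cob}}{}^{\mathsf{nc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\ptr}{ptr}
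\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Vect}{Vect}

\begin{document}
\title{A short construction of the graded skein 2+1-$\Gr$-HQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costantino, Geer, Ha\"{\i}oun and Patureau-Mirand proved that the graded skein modules of a $\Gr$-chromatic category form a non-compact 2+1-$\Gr$-HQFT. We give a short proof of their theorem. It needs no presentation of a cobordism category, no Cerf theory and no calculus of bichrome graphs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A $(2+1)$-dimensional topological quantum field theory (TQFT) assigns vector spaces to surfaces and linear maps to cobordisms, compatibly with gluing and disjoint union \cite{Ati88}. The state sums of \cite{TV92,BW96} produce such a theory from a spherical fusion category. If the category is graded by a group $\Gr$, they refine to a homotopy quantum field theory ($\Gr$-HQFT), in which manifolds carry flat $\Gr$-bundles \cite{Tur10,TV12}.

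Without semisimplicity, the quantum trace and the Kirby color give way to a modified trace \cite{GPV13} and a chromatic map. Chromatic maps were introduced in \cite{CGPT20} to define invariants of closed $3$-manifolds from Heegaard diagrams. In \cite{CGPV23} these invariants were extended to a non-compact TQFT by means of admissible skein modules and Juh\'asz's presentation of the cobordism category \cite{Juh18}. Related handle-by-handle constructions are due to Walker \cite{Wal21} and Bartlett \cite{Bar22}. For ungraded finite tensor categories, Runkel and Wang \cite{RW26} recently built an open-closed theory from cell decompositions and the universal construction. Its state spaces are quotients of skein modules, and they expect it to recover the theory of \cite{CGPV23}.

The graded non-semisimple theory is due to Costantino, Geer, Ha\"{\i}oun and Patureau-Mirand \cite{CGHP26}. Their proof has three parts. They present the groupoid of changes of base points and of gauge by generators and relations, and make it act on skein modules. They establish by diagrammatic computations a calculus of ``red circles''. Finally, they use Cerf theory to make Juh\'asz's presentation keep track of diffeomorphisms, and lift it to decorated cobordisms. The aim of this note is to replace each of these parts by a short argument.

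\subsection*{Results}
We prove \cite[Theorem 6.7]{CGHP26} for every group, every field and every $\Gr$-chromatic category.

\begin{theorem*}[Theorem \ref{T:main}]
The graded skein modules of a $\Gr$-chromatic category are finite dimensional. They form a unique non-compact $\Gr$-HQFT in which the elementary cobordisms act by the gauge, restriction, diffeomorphism and handle maps.
\end{theorem*}

The proof rests on three observations.

First, base points can be eliminated. We draw a graph on a surface together with a section of the bundle over its complement. The skein module so obtained depends only on the bundle and agrees with the based one (Proposition \ref{P:base}). All gauge and restriction maps become the identity, so there are no relations among them to find or to check.

Second, cancellation alone makes the $1$-handle map well defined. To compare two ways of coloring a handle, we attach two parallel handles, one colored in each way, and cut along a circle through both. This circle cancels either handle, so the two results agree (Proposition \ref{P:one}). This one argument covers the choice of a chromatic map, the reversal of a red circle and the sliding of an edge over it.

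Third, once the bundle is fixed, it is enough to compare handle decompositions of a single $3$-manifold. Cancellation lets us assume that its boundary contains no sphere, and the Reidemeister--Singer theorem then concludes (Proposition \ref{P:indep}).

Several ingredients are borrowed. The handle maps and the two cancellation computations come from \cite{CGPT20,CGPV23,CGHP26}. The diagrammatic proofs in those papers insert a second chromatic map and then remove the first, and our second observation is a topological form of that device. The surgery of arcs in Lemma \ref{L:tether} appears in \cite{CGHP26}. Heegaard diagrams were used for closed manifolds in \cite{CGPT20} and, with flat bundles, in \cite{Vir05}. Working with bundles instead of their holonomies is standard since \cite{FQ93}; see \cite{DST24} for semisimple string-nets.

No result of \cite{CGHP26} or \cite{CGPV23} is assumed. Besides graphical calculus and elementary differential topology, we use only the invariant $\F'$ of graphs in the sphere and the classical Theorem \ref{T:top}.

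\section{Preliminaries}

\subsection{\texorpdfstring{$\Gr$}{G}-chromatic categories}
Let $\kk$ be a field and $\Gr$ a group. Let $\cat$ be an essentially small, additive, $\kk$-linear, strict pivotal category with finite dimensional hom-spaces and $\End(\unit)=\kk$. Two of its duality morphisms are $\ev_V\colon V^*\otimes V\to\unit$ and $\coev_V\colon\unit\to V^*\otimes V$. The left partial trace of $u\in\End(V\otimes Q)$ is
\[\ptr(u)=(\ev_V\otimes\Id_Q)(\Id_{V^*}\otimes u)(\coev_V\otimes\Id_Q).\]
Projective objects are stable under retracts, duals and tensor product with any object. An \emph{m-trace} is a family of linear forms $\mt_X$ on $\End(X)$, for $X$ projective, which is cyclic and invariant under left and right partial traces.

\begin{definition}[\cite{CGHP26}]
The category $\cat$, with an m-trace $\mt$, is \emph{$\Gr$-chromatic} if the following hold.
\begin{enumerate}
\item Non-zero morphisms to $\unit$ are epimorphisms, and non-zero epimorphisms from $\unit$ are invertible.
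\item $\cat=\bigoplus_{g\in\Gr}\cat_g$, with $\cat_g\otimes\cat_h\subset\cat_{gh}$.
\item For $X$ projective, the pairing $\mt_X(xy)$ of $x\in\Hom(\unit,X)$ with $y\in\Hom(X,\unit)$ is non-degenerate. We write $\{x_i\}$, $\{x^i\}$ for dual bases and set $\Lambda_X=\sum_i x_ix^i$.
\item Each $\cat_g$ has a \emph{projective generator}: a projective object $W_g\neq0$ such that every projective object of $\cat_g$ is a retract of some $W_g^{\oplus n}$.
\item In each degree $g$ there is a \emph{chromatic map} based on some projective $P\neq0$. This is a morphism $\chr\in\End(W\otimes P)$, with $W$ a projective generator of $\cat_g$, such that for all $V\in\cat_g$
\begin{equation}\label{E:chr}
(\Id_V\otimes\ev_W\otimes\Id_P)(\Lambda_{V\otimes W^*}\otimes\chr)(\Id_V\otimes\coev_W\otimes\Id_P)=\Id_{V\otimes P}.
\end{equation}
\end{enumerate}
\end{definition}

From now on $\cat$ is $\Gr$-chromatic.

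\begin{lemma}\label{L:alg}
Let $Q$ be projective. For every $V\neq0$ there is $e\in\End(V\otimes Q)$ with $\ptr(e)=\Id_Q$. In every degree there is a chromatic map based on $Q$.
\end{lemma}

\begin{proof}
The morphism $\ev_V$ is non-zero, hence an epimorphism. So is $\ev_V\otimes\Id_Q$, because $-\otimes Q$ has a right adjoint. It therefore has a section $Q\to V^*\otimes V\otimes Q$, and bending down the leg $V^*$ gives $e$. In the same way $Q$ is a retract of $P\otimes P^*\otimes Q$, say with inclusion $j$ and retraction $r$. If $\chr$ is based on $P$, then $(\Id_W\otimes r)(\chr\otimes\Id_{P^*\otimes Q})(\Id_W\otimes j)$ satisfies \eqref{E:chr} for $Q$.
\end{proof}

\subsection{Graphs in the sphere}
A \emph{$\cat$-colored graph} in an oriented surface has oriented edges colored by objects, and vertices (or coupons) colored by morphisms. The part of a graph inside a disc evaluates to a morphism by graphical calculus. An edge is \emph{projective} if its color is.

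Let $T\subset S^2$ have an edge with projective color $X$. Opening this edge gives some $u\in\End(X)$. By \cite{GPV13}, the scalar $\F'(T)=\mt_X(u)$ is independent of the edge and invariant under isotopy.

\section{\texorpdfstring{$\Gr$}{G}-decorated cobordisms}

\subsection{Representations and bundles}\label{SS:bundles}
Manifolds are smooth, compact and oriented. A \emph{decorated surface} $(\Sigma,Y,\rho)$ is a closed surface with a finite set $Y$ meeting every component and a groupoid morphism $\rho\colon\pi_1(\Sigma,Y)\to\Gr$. A \emph{decorated cobordism} from $(\Sigma_-,Y_-,\rho_-)$ to $(\Sigma_+,Y_+,\rho_+)$ is a cobordism $M$ with a morphism $\pi_1(M,Y_-\sqcup Y_+)\to\Gr$ extending $\rho_\pm$. It is \emph{non-compact} if every component of $M$ meets $\Sigma_-$. Up to diffeomorphism relative to the boundary, the non-compact decorated cobordisms form a category $\cobnc$, in which one composes by gluing and forgetting the middle base points. A \emph{non-compact $\Gr$-HQFT} is a symmetric monoidal functor $\cobnc\to\Vect$.

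A \emph{bundle} $E$ means a right principal $\Gr$-bundle, with $\Gr$ discrete. Suppose each $y\in Y$ is \emph{lifted} to a point $\hat y\in E$. Parallel transport $\tau_\gamma$ along a path $\gamma$ from $y$ to $y'$ then defines a representation $\rho$ by
\[\hat y'=\tau_\gamma(\hat y)\,\rho(\gamma).\]
By covering space theory, if $Y$ meets every component, each $\rho$ comes from a bundle with lifts, unique up to a unique isomorphism. Composing decorated cobordisms corresponds to gluing their bundles.

\subsection{Elementary cobordisms}\label{SS:elem}
In this language the elementary cobordisms of \cite{CGHP26} are the following. In the first two, $\Sigma\times[0,1]$ carries the pull-back of a bundle on $\Sigma$.
\begin{enumerate}
\item The \emph{gauge cylinder} of $\varphi\colon Y\to\Gr$ has lifts $\hat y$ at the bottom and $\hat y\varphi(y)^{-1}$ at the top.
\item Given lifts of $Y_1\cup Y_2$, the \emph{restriction cylinder} has base points $Y_1$ at the bottom and $Y_2$ at the top.
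\item An isomorphism $\psi$ of decorated surfaces has a \emph{mapping cylinder}, with $\rho=1$ on vertical segments.
\item A \emph{handle cobordism} is $\Sigma\times[0,1]$ with one handle of index $k\in\{1,2,3\}$ attached on top. Its decoration is \emph{standard} if it satisfies two conditions. The attaching region contains just one base point if $k=3$, and otherwise just two, at the points of its two boundary circles prescribed by the framing. The base points at the top are those at the bottom, except the one on a capped sphere, and $\rho=1$ on vertical segments.
\end{enumerate}

\begin{lemma}\label{L:gen}
These cobordisms generate $\cobnc$.
\end{lemma}

\begin{proof}
A non-compact cobordism has a handle decomposition without $0$-handles \cite[Theorem 8.1]{Mil65}. Separate the handles from each other and from the boundary by cylinders, and choose lifted base points which make each handle standard. Up to mapping cylinders, the other pieces are products $\Sigma\times[0,1]$ with arbitrary decorations. Such a product is the composite of two restriction cylinders: choose base points in the middle level disjoint from those at both ends.
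\end{proof}

\section{Graded admissible skein modules}

\subsection{The skein module of a bundle}
Let $E$ be a bundle on a closed surface $\Sigma$, and let $Y$ be a finite, possibly empty, set of lifted points.

\begin{definition}\label{D:skein}
A \emph{diagram} for $Y$ is a $\cat$-colored graph $T\subset\Sigma\setminus Y$ with a continuous section $s$ of $E$ over $\Sigma\setminus T$, such that:
\begin{enumerate}
\item every component of $\Sigma$ contains a projective edge;
\item every edge has a degree $g\in\Gr$ and a color in $\cat_g$, and crossing it from left to right multiplies $s$ by $g$;
\item $s(y)=\hat y$ for all $y\in Y$.
\end{enumerate}
The space $\Skein(\Sigma,E,Y)$ is spanned by diagrams, modulo isotopies fixing $Y$ (lifted to $E$) and the following relations.
\begin{itemize}
\item \emph{Skein relations.} We set $\sum a_iT_i=0$ if the diagrams $T_i$ agree outside a disc $B\subset\Sigma\setminus Y$, the sum $\sum a_i(T_i\cap B)$ evaluates to $0$, and a projective edge in the component of $B$ is not contained in $B$.
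\item \emph{Transparency.} An edge of degree $1$ may cross a point of $Y$.
\end{itemize}
We write $\Skein(\Sigma,E)$ when $Y=\emptyset$.
\end{definition}

Isomorphisms of pairs $(\Sigma,E)$ act on these spaces, and disjoint unions go to tensor products. Condition (2) forces the total degree around each vertex to be $1$. Conversely, if a diagram is changed inside a disc to a graph with this property, the section extends uniquely over the disc. So we usually omit $s$.

Suppose $(E,Y)$ represents a decorated surface $(\Sigma,Y,\rho)$. Then $s$ is determined by $T$. It exists exactly when $T$ has \emph{degree $\rho$}, that is, when the degrees read along every path $\gamma$ between base points multiply to $\rho(\gamma)$. Thus $\Skein(\Sigma,E,Y)$ is the graded skein module $\Skein(\Sigma,Y,\rho)$ of \cite[Definition 4.1]{CGHP26}. (That definition also allows relations through inhomogeneous graphs. They add nothing: expand each edge into homogeneous summands and keep the terms of degree $\rho$. This respects skein relations, since the degree can be read outside any disc.)

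Call a skein or transparency relation \emph{local} if it takes place in a small round disc. However small the discs are required to be, local relations generate all relations. Indeed, an isotopy shrinks any disc, every isotopy is a product of isotopies supported in small discs, and each of those is a skein relation.

\subsection{Tethers}
Each construction below needs a projective edge near a given place. We deal once and for all with the choice of how to bring it there.

Fix a non-empty $U\subset\Sigma\setminus Y$ which is either open or a circle. A \emph{tether} for $T$ is an embedded arc $\gamma\subset\Sigma\setminus Y$, in general position, from a projective edge to a point of $U\setminus T$.

\begin{lemma}\label{L:tether}
Suppose that a vector $f(T,\gamma)$ is assigned to each diagram with a tether, possibly using auxiliary choices, and that:
\begin{enumerate}
\item[(a)] $f(T,\gamma)=f(T,\gamma')$ for disjoint $\gamma$ and $\gamma'$, whatever the choices;
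\item[(b)] for suitable choices, $f(-,\gamma)$ respects any local relation whose disc misses $\gamma$.
\end{enumerate}
Then $f(T,\gamma)$ depends only on $T$ and defines a linear map on $\Skein(\Sigma,E,Y)$.
\end{lemma}

\begin{proof}
Comparing $\gamma$ with a parallel copy shows that the choices do not matter and that $\gamma$ may be perturbed. Let $\gamma$ and $\gamma'$ meet transversely in $n>0$ points, and let $p$ be the last of them along $\gamma$. Follow $\gamma'$ up to $p$, then follow $\gamma$ to its end. A push-off of this arc is a tether which misses $\gamma'$ and meets $\gamma$ fewer than $n$ times. By induction $f(T,\gamma)=f(T,\gamma')$.

A local relation leaves a projective edge outside its disc, and the disc neither separates a component nor covers $U$. So its terms have a common tether missing the disc, and (b) applies.
\end{proof}

To \emph{fuse} the strands meeting an arc is to replace them, between two identity coupons, by one strand colored by their tensor product. This is a skein relation. Let $\gamma$ be a tether ending at $x$. Fusing along $\gamma$ gives a strand with projective color $Q$, which we orient so that $x$ is on its left. Given $V\in\cat_g$ and $u\in\End(V\otimes Q)$, replace a piece of this strand by the picture of $\ptr(u)$, with the $V$-colored loop encircling $x$. We call this \emph{attaching the loop $(V,u)$ at $\gamma$}. It takes place in a thin neighborhood of $\gamma$ and changes $s(x)$ to $s(x)g^{-1}$. So exactly one degree $g$ gives $s(x)$ any prescribed value.

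\subsection{Base points}

\begin{proposition}\label{P:base}
Forgetting $Y$ is an isomorphism $\Skein(\Sigma,E,Y)\to\Skein(\Sigma,E)$.
\end{proposition}

\begin{proof}
It suffices to forget one point $y$. Put $Y'=Y\setminus\{y\}$. Let $U$ be an open disc around $y$ missing $Y'$, and trivialize $E$ over $U$ so that $\hat y=1$.

Let $T$ be a diagram for $Y'$ and let $x\in U\setminus T$ satisfy $s(x)=1$. Moving $x$ to $y$ by an isotopy supported in $U$ gives a diagram $T^x$ for $Y$. It is unique up to isotopy because $U$ is a disc. If also $s(x')=1$, then
\begin{equation}\label{E:move}
T^x=T^{x'}\quad\text{in }\Skein(\Sigma,E,Y).
\end{equation}
Indeed, the strands crossing an arc from $x$ to $x'$ in $U$ fuse to a strand of degree $1$, which is transparent.

Now let $T$ be any diagram for $Y'$, with a tether $\gamma$ ending at $x$. Using Lemma \ref{L:alg}, attach at $\gamma$ a loop $(V,e)$ with $\ptr(e)=\Id$, of the degree which makes $s(x)=1$. Call the result $T_\gamma$ and set $f(T,\gamma)=(T_\gamma)^x$. Such a loop can be erased whenever it encircles no base point. For disjoint tethers $\gamma,\gamma'$ ending at $x,x'$ we may attach both loops, and \eqref{E:move} gives
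\[(T_\gamma)^x=(T_{\gamma\gamma'})^x=(T_{\gamma\gamma'})^{x'}=(T_{\gamma'})^{x'}.\]
This is condition (a) of Lemma \ref{L:tether}. Condition (b) holds because a relation away from $\gamma$ is carried to a relation.

The resulting map $f$ is inverse to forgetting $y$. Once $y$ is forgotten, $(T_\gamma)^x=T_\gamma=T$. Conversely, if $T$ is a diagram for $Y$ and $\gamma$ misses $y$, then $(T_\gamma)^x=(T_\gamma)^y=T$ by \eqref{E:move}.
\end{proof}

We recall two maps from \cite{CGHP26}. The \emph{gauge map} $\varphi_*$ uses skein relations to create an edge of degree $\varphi(y)$ with $y$ just on its right, and pushes this edge across $y$, for each $y\in Y$. The \emph{restriction map} from $Y_1$ to $Y_2$ is $f_2f_1^{-1}$, where $f_i$ forgets the points of $Y_1\cup Y_2$ outside $Y_i$. None of these steps changes the class of a diagram in $\Skein(\Sigma,E)$. This proves:

\begin{corollary}\label{C:gauge}
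The gauge and restriction maps are well defined. Under the isomorphisms of Proposition \ref{P:base} they are the identity of $\Skein(\Sigma,E)$.
\end{corollary}

\subsection{Finite dimensionality}

\begin{corollary}\label{C:finite}
The space $\Skein(\Sigma,E)$ is finite dimensional.
\end{corollary}

\begin{proof}
By Proposition \ref{P:base} we may use diagrams for the vertex set $Y$ of a triangulation, lifted arbitrarily. Push a projective edge across each side $a$ of the triangulation and fuse along $a$. The new color is projective of the fixed degree $\rho(a)$, so its identity is a sum of morphisms factoring through $W_{\rho(a)}$. Now merge the contents of each triangle into one vertex. This exhibits the skein module as a quotient of a finite tensor product of hom-spaces.
\end{proof}

\section{The 3-dimensional \texorpdfstring{$\Gr$}{G}-HQFT}

\subsection{Heegaard splittings and cylinders}
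Let $M\colon\Sigma_-\to\Sigma_+$ be a connected cobordism with no sphere in its boundary. Let $\Theta$ be a closed connected surface which cuts $M$ into pieces $H_\pm$ with $\partial H_\pm=\Theta\sqcup\Sigma_\pm$. A \emph{disc system} for $H_\pm$ is a family of disjoint properly embedded discs, with boundaries in $\Theta$, which cuts $H_\pm$ into $\Sigma_\pm\times[0,1]$ and some balls. If both sides have disc systems, they are \emph{compression bodies} and $\Theta$ is a \emph{Heegaard surface}.

A disc system is \emph{minimal} if it leaves no ball, or exactly one ball when $\Sigma_\pm=\emptyset$. A \emph{slide} replaces one of its discs by the band sum with a parallel copy of another, along an arc in $\Theta$ whose interior misses the system. A \emph{stabilization} of $\Theta$ inserts at the level $\Theta$ a cancelling pair of handles of indices $1$ and $2$.

\begin{theorem}\label{T:top}\leavevmode
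\begin{enumerate}
\item Any two Heegaard surfaces of $(M;\Sigma_-,\Sigma_+)$ become isotopic after stabilizations \textup{(\cite{Rei33,Sin33}; see \cite[Sections 3.1 and 7]{Sch02} for manifolds with boundary)}.
\item Any two minimal disc systems of a compression body are related by isotopies and slides \textup{\cite[Appendix B]{Bon83}}.
\item An orientation preserving diffeomorphism of a closed connected surface which fixes a point $p$ and acts trivially on $\pi_1(\Sigma,p)$ is isotopic to the identity relative to $p$ \textup{(Baer; see \cite[Section 6]{Eps66})}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:cyl}
Let $N\cong\Sigma\times[0,1]$ carry a bundle $E$. Transport along vertical segments gives an isomorphism between the skein modules of the two ends, which is independent of the product structure.
\end{lemma}

\begin{proof}
Take $\Sigma$ connected. Two transports differ by an automorphism $(\phi,\hat\phi)$ of $(\Sigma,E)$. Going up along one product structure and projecting along the other gives a homotopy of bundle maps from the identity to $(\phi,\hat\phi)$. Let $\lambda$ be the path traced by a point $p$. Isotopies act trivially on $\Skein(\Sigma,E)$, so after pushing $\phi(p)$ back along $\lambda$ we may assume that $\lambda$ is a null-homotopic loop. Then $\phi$ acts trivially on $\pi_1(\Sigma,p)$ and $\hat\phi$ fixes the fiber over $p$. By Theorem \ref{T:top}(3), $(\phi,\hat\phi)$ is isotopic to the identity.
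\end{proof}

\subsection{Handle maps and handle cancellation}\label{SS:handles}
Let $E$ be a bundle on a handle cobordism from $\Sigma$ to $\Sigma'$. We define a map $\Skein(\Sigma,E)\to\Skein(\Sigma',E)$. Outside the surgery region the two surfaces and their bundles are identified, and over the handle $E$ is trivial.

\smallskip\noindent\textbf{Index 3.}
Apply $\F'$ to the graph on the capped sphere. This respects skein relations, since one can open an edge outside the disc of the relation.

\smallskip\noindent\textbf{Index 2.}
Let $\alpha$ be the attaching circle. We take diagrams in general position with respect to $\alpha$. Suppose a projective edge of $T$ crosses $\alpha$. The tensor product $X$ of the colors read along $\alpha$ is then projective, and it has degree $1$ because $E$ is trivial over $\alpha$. Cut $T$ along $\alpha$, close it on the two new discs by vertices $x^i\colon X\to\unit$ and $x_i\colon\unit\to X$, and sum over $i$. Call the result $\cut_\alpha(T)$.

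The pairing $\mt_X(xy)$ is the value of $\F'$ on the sphere obtained by gluing discs with vertices $x$ and $y$. So $\cut_\alpha(T)$ depends neither on the starting point nor on the orientation of $\alpha$.

\begin{proposition}\label{P:two}
This rule defines a linear map $\cut_\alpha\colon\Skein(\Sigma,E)\to\Skein(\Sigma',E)$.
\end{proposition}

\begin{proof}
Let $u\colon X\to X'$ be a morphism of projective objects, and let $\{z_j\},\{z^j\}$ be dual bases for $X'$. By cyclicity of $\mt$, the maps $x\mapsto ux$ and $z\mapsto zu$ are adjoint. Hence
\[\sum_i ux_i\otimes x^i=\sum_j z_j\otimes z^ju,\]
so $u$ may be pushed across $\alpha$ before cutting.

Consider a local relation in a disc $B$, which meets $\alpha$ in at most an arc. Suppose that a projective edge crosses $\alpha$ outside $B$. By the formula above we may push all the contents of $B$ to one side of $\alpha$. The relation then becomes a skein relation on $\Sigma'$, since both new discs carry a projective edge. So $\cut_\alpha$ respects such relations.

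Now take $U=\alpha$. For a tether $\gamma$, let $T_\gamma$ be obtained by pushing the strands along $\gamma$ and just across $\alpha$, and set $f(T,\gamma)=\cut_\alpha(T_\gamma)$. We have just proved condition (b) of Lemma \ref{L:tether}. For disjoint tethers, $T_{\gamma\gamma'}$ differs from each of $T_\gamma$ and $T_{\gamma'}$ by local relations away from a projective crossing, which gives (a). For the same reason $f(T,\gamma)=\cut_\alpha(T)$ when the latter is already defined.
\end{proof}

\noindent\textbf{Index 1.}
Let $U$ be the interior of the two attaching discs, or \emph{feet}. Trivialize $E$ over the handle, so that $s$ is $\Gr$-valued on $U\setminus T$. Let $\gamma$ be a tether ending at a point $x$ of either foot, and choose $\bar x\notin T\cup\gamma$ in the other foot. Using Lemma \ref{L:alg}, attach at $\gamma$ a loop $(W,\chr)$ with $\chr$ chromatic, of the degree which makes $s(x)=s(\bar x)$. Then join $x$ to $\bar x$ by a thin tube, over which $E$ and $s$ extend. We call this \emph{adding a chromatic tube} and denote the new diagram by $T[\gamma]$.

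The two feet and the tube form an annulus. We identify it, relative to its boundary, with the side of the handle, so that $T[\gamma]$ lies on $\Sigma'$. Two such identifications differ by an isotopy and Dehn twists around the tube. As the graph misses the tube, \emph{the class of $T[\gamma]$ is independent of the identification}.

We prove cancellation before proving that the other choices do not matter.

\begin{lemma}\label{L:cancel}
Let $\alpha$ be a circle which runs once through the tube and over which the bundle is trivial. Let $a\subset\Sigma$ be the rest of $\alpha$, an arc from $\bar x$ to $x$. Identify the surface surgered along $\alpha$ with $\Sigma$, by the identity outside a disc around $a$. Then $\cut_\alpha(T[\gamma])=T$.
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.72,>=stealth,font=\small]
\draw[->] (0,-1.3)--(0,1.3) node[above]{$V$};
\draw[->] (2.6,-1.3)--(2.6,1.3) node[above]{$Q$};
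\draw[rounded corners=6pt] (0.7,-0.9) rectangle (2.1,0.9);
\draw[->] (0.7,0.6)--(0.7,0.35);
\node[above] at (1.4,0.9) {$W$};
\draw[fill=white] (1.85,-0.3) rectangle (2.85,0.3);
\node at (2.35,0) {$\chr$};
\draw[dashed] (-1,0)--(1.3,0);
\draw[fill=white] (-1,0) circle (0.11);
\draw[fill=white] (1.3,0) circle (0.11);
\node at (-1,-0.45) {$\bar x$};
\node at (1.3,-0.45) {$x$};
\node at (-0.45,0.25) {$a$};
\node at (4.2,0.1) {$\xrightarrow{\ \cut_\alpha\ }$};
\begin{scope}[xshift=5.9cm]
\draw[->] (0,-1.3)--(0,1.3) node[above]{$V$};
\draw[->] (2.6,-1.3)--(2.6,1.3) node[above]{$Q$};
\draw[rounded corners=6pt] (0.7,-0.9) rectangle (2.1,0.9);
\draw[->] (0.7,0.6)--(0.7,0.35);
\node[above] at (1.4,0.9) {$W$};
\draw[fill=white] (1.85,-0.3) rectangle (2.85,0.3);
\node at (2.35,0) {$\chr$};
\draw[fill=white] (-0.25,-0.3) rectangle (0.95,0.3);
\node at (0.35,0) {$\Lambda$};
\end{scope}
\node at (9.6,0) {$=$};
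\draw[->] (10.5,-1.3)--(10.5,1.3) node[above]{$V$};
\draw[->] (11.4,-1.3)--(11.4,1.3) node[above]{$Q$};
\end{tikzpicture}
\caption{Cancelling a chromatic tube. The tube joins the holes at $\bar x$ and $x$.}\label{F:cancel}
\end{figure}

\begin{proof}
By Proposition \ref{P:two} we may apply isotopies and skein relations before cutting. Shrink the loop and its coupon towards $x$, so that $a$ crosses the loop once, on the side opposite to the coupon. Fuse the other strands crossing $a$ into one strand $V$. This gives the left of Figure \ref{F:cancel}. The object read along $\alpha$ is $V\otimes W^*$. It has degree $1$, so $V$ and $W$ have the same degree. Cutting along $\alpha$ removes the tube and inserts $\sum_ix_ix^i=\Lambda_{V\otimes W^*}$ on the strands which crossed $a$. The result is the left side of \eqref{E:chr}, so it equals $T$.
\end{proof}

\begin{proposition}\label{P:one}
The class of $T[\gamma]$ is independent of all choices, and $T\mapsto T[\gamma]$ defines a linear map $\Skein(\Sigma,E)\to\Skein(\Sigma',E)$.
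\end{proposition}

\begin{proof}
We apply Lemma \ref{L:tether}. For (b), choose $\bar x$ outside the disc of the relation.

For (a), let $\gamma$ and $\gamma'$ be disjoint tethers, each with arbitrary choices. After moving $\bar x$ and $\bar x'$ slightly, we can add both chromatic tubes at once and obtain a diagram $T[\gamma,\gamma']$. Let $\alpha$ run through one tube and back through the other, closed up by an arc in each foot. The bundle is trivial over $\alpha$, since both tubes use the same trivialization over $U$. Lemma \ref{L:cancel} applies to either tube and gives
\[T[\gamma]=\cut_\alpha\bigl(T[\gamma,\gamma']\bigr)=T[\gamma'].\]
The two equalities use two identifications of the surgered surface with $\Sigma'$. Both are the identity outside $U$, so they differ by a diffeomorphism of the annulus relative to its boundary. As noted above, this does not affect the class of $T[\gamma]$.
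\end{proof}

\begin{remark}\label{R:same}
For a standard handle and a diagram for its base points, these three rules are the handle maps of \cite[Section 6.3]{CGHP26}. There the $1$-handle map is described by moving $T$ off the feet and adding a red belt circle, whose degree is prescribed by $\rho$. By definition this red circle stands for a chromatic loop attached from one of its two sides, that is, for $T[\gamma]$.
\end{remark}

\begin{proposition}\label{P:moves}
The maps of two handles with disjoint attaching regions commute. The maps of a cancelling pair of handles, of indices $(1,2)$ or $(2,3)$, compose to the map of the resulting cylinder.
\end{proposition}

\begin{proof}
For the first claim, choose a diagram with projective edges running through both attaching regions, and use short tethers. Each map then changes the diagram only in its own region.

A cancelling pair forms a cylinder whose product structure is the given one outside a disc. This determines the transport up to isotopy. The case $(1,2)$ is now Lemma \ref{L:cancel}. In the case $(2,3)$, the circle $\alpha$ bounds a disc whose contents evaluate to some $x\colon\unit\to X$. The two maps replace these contents by $\sum_i\mt_X(xx^i)\,x_i=x$.
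\end{proof}

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 6.7]{CGHP26}}]\label{T:main}
For every $\Gr$-chromatic category $\cat$ there is exactly one non-compact $\Gr$-HQFT
\[\Skein\colon\cobnc\to\Vect\]
with state spaces $\Skein(\Sigma,Y,\rho)$ in which gauge cylinders act by the gauge maps, restriction cylinders by the restriction maps, the mapping cylinder of $\psi$ by $\psi_*$, and standard handle cobordisms by the maps of Subsection \ref{SS:handles}. Its state spaces are finite dimensional.
\end{theorem}

Let $M\colon\Sigma_-\to\Sigma_+$ be a non-compact cobordism with a bundle $E$. A \emph{decomposition} $\dd$ of $M$ is a splitting along closed surfaces into layers, each identified with a cylinder or a handle cobordism. Restricting $E$ to the layers and composing their maps gives
\[Z(\dd)\colon\Skein(\Sigma_-,E)\to\Skein(\Sigma_+,E).\]
This map is natural under isomorphisms of $(M,E)$. In particular it is unchanged by an ambient isotopy of $\dd$, because isotopies lift to $E$ and act trivially on the skein modules of the boundary.

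\begin{proposition}\label{P:indep}
The map $Z(M,E):=Z(\dd)$ does not depend on $\dd$.
\end{proposition}

\begin{proof}
An isotopy of an attaching map only changes the product structure of a collar below it, so by Lemma \ref{L:cyl} it preserves $Z(\dd)$. By Proposition \ref{P:moves} we may also exchange disjoint handles, and insert or delete cancelling pairs. In particular $Z(\dd)$ is a tensor product over the components of $M$, so we take $M$ connected.

\smallskip\emph{Step 1: removing spheres from the boundary.}
Write the cylinder on $(\Sigma_\pm,E)$ as $B_\pm\circ A_\pm$. Here $A_\pm$ attaches to each sphere component a $1$-handle which makes it a torus, and $B_\pm$ attaches the cancelling $2$-handles. As $Z(B_\pm)Z(A_\pm)=\Id$, the map $Z(A_+)$ is injective and $Z(B_-)$ is surjective. So $Z(\dd)$ is determined by $Z(A_+)Z(\dd)Z(B_-)$, which is the map of a decomposition of $A_+\circ M\circ B_-$. Replacing $M$ by this cobordism, we may assume that $\partial M$ contains no sphere.

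\smallskip\emph{Step 2: passing to a Heegaard surface.}
The feet of a $1$-handle can be moved off a preceding $2$-handle, and a $3$-handle is disjoint from all later handles. So we may order the handles by index, and likewise make those of equal index disjoint. The level $\Theta$ above the $1$-handles is connected, since handles of higher index do not join components. It is a Heegaard surface: extended to $\Theta$, the cocores of the $1$-handles form a minimal disc system $\Delta_-$ for $H_-$, and the cores of the $2$-handles form a disc system $\Delta_+$ for $H_+$. Accordingly
\[Z(\dd)=Z(H_+,\Delta_+)\circ Z(H_-,\Delta_-).\]
Each factor depends only on the isotopy class of its disc system. Indeed, the discs determine the handles up to isotopy and order. What is left consists of cylinders, to which Lemma \ref{L:cyl} applies, and balls, which act by $\F'$.

\smallskip\emph{Step 3: the discs do not matter.}
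Suppose $\Delta_+$ is not minimal. Since $H_+$ is connected, some disc has a ball on one side and a different piece on the other. Attach its $2$-handle last, and cancel it against the $3$-handle of that ball. Repeating this, we make $\Delta_+$ minimal.

By Theorem \ref{T:top}(2) it remains to treat a slide over a disc $D$ of $\Delta_\pm$. Order the handles so that the handle of $D$ is next to $\Theta$. The other layers make up $H_\pm$ cut along $D$, and there the two disc systems are isotopic. So the slide preserves $Z(H_\pm,\Delta_\pm)$, and $Z(\dd)$ depends only on $\Theta$.

\smallskip\emph{Step 4: the surface does not matter.}
An isotopy of $\Theta$ preserves $Z(\dd)$. So does a stabilization, which inserts a cancelling pair. Theorem \ref{T:top}(1) concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $E$ be the bundle with lifts of a decorated cobordism $M$. By Subsection \ref{SS:bundles}, its restrictions to $\Sigma_\pm$ are uniquely identified with the bundles of the decorated boundary surfaces. Using Proposition \ref{P:base} at both ends, assign to $M$ the map
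\[\Skein(\Sigma_-,Y_-,\rho_-)\cong\Skein(\Sigma_-,E)\xrightarrow{\ Z(M,E)\ }\Skein(\Sigma_+,E)\cong\Skein(\Sigma_+,Y_+,\rho_+).\]
A diffeomorphism of decorated cobordisms lifts to an isomorphism of bundles which is the identity over the boundary. So by naturality and Proposition \ref{P:indep} this map is well defined on $\cobnc$. It respects composition and disjoint union, because decompositions can be stacked and juxtaposed.

The mapping cylinder of $\psi$ acts by $\psi_*$; this includes the identities and the symmetry. Gauge and restriction cylinders have $Z(M,E)=\Id$, so by Corollary \ref{C:gauge} they act by the gauge and restriction maps. Standard handles act as required by Remark \ref{R:same}. Uniqueness follows from Lemma \ref{L:gen}, and finite dimensionality from Corollary \ref{C:finite}.
\end{proof}

\end{document}
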